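\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth limit-periodic potentials with infinitely many gaps]
{Failure of the Bethe--Sommerfeld Property for Smooth Limit-Periodic Potentials in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=(-\Delta)^l+V(x)$ in dimension two, $l\ge1$, where $V$ is a sum of smooth periodic potentials with doubling periods. Karpeshina and Lee showed that super-exponential decay of the terms produces a semiaxis in the spectrum. We prove that decay faster than every power of the period, for all derivatives, does not. In this class the spectrum of a generic operator has infinitely many gaps. The gaps are opened with the help of very degenerate critical points of the band functions, which arbitrarily small perturbations can create at all high energies.
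\end{abstract}

\section{Introduction}

The subject of this paper is the operator
\begin{equation}\label{H}
H=(-\Delta)^l+V(x)
\end{equation}
in $L_2(\R^2)$, where $l\ge1$ is an integer and $V$ is a real limit-periodic potential,
\begin{equation}\label{V}
V=\sum_{n=0}^\infty V_n,\qquad \|V_n\|_{C^A}\le C_A2^{-An}\quad\text{for every }A.
\end{equation}
Here $V_n$ has period $2^n$ in each variable. Put $\Lambda_L=(2\pi/L)\Z^2$. Call a vector $\xi$ \emph{dyadic} if it lies in some $\Lambda_{2^n}$, and let $p(\xi)$ be the least such $2^n$. The potentials \eqref{V} form a Fr\'echet space $\cX$ with the norms
\[
\|V\|_A=\sum_{\xi}\bigl(p(\xi)+|\xi|\bigr)^A|\hat V(\xi)|,\qquad A=0,1,\dots
\]
This is the limit-periodic counterpart of the space of $C^\infty$ periodic potentials. Trigonometric polynomials are dense in it.

For smooth periodic potentials in dimension $d\ge2$ the spectrum of the Schr\"odinger operator contains a semiaxis. This is the Bethe--Sommerfeld conjecture, proved in general by Parnovski \cite{P}. Karpeshina and Lee extended it to limit-periodic potentials in the plane with $\|V_n\|_\infty\le C\exp(-2^{\kappa n})$ and $\kappa$ large enough. They treated $l\ge6$ in \cite{KL1}, and $l=1$, for trigonometric polynomials $V_n$ with bounded frequencies, in \cite{KL2}. Skriganov and Sobolev \cite{SS} obtained a semiaxis for limit-periodic potentials which are periodic in one direction. The property is also known for generic quasi-periodic trigonometric polynomials \cite{KPS}; see also \cite{KS}. In the other direction, Damanik, Fillman and Gorodetski \cite{DFG} used the one-dimensional method of Avila \cite{A} to find separable limit-periodic potentials with Cantor spectrum. Their construction gives no rate of decay for $\|V_n\|_\infty$, and they point out that the optimal rate is unknown. Separable quasi-periodic examples on the lattice are given in \cite{HLQZ}.

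It has therefore been unclear whether the very fast decay in \cite{KL1,KL2} is required by the problem or only by the method, and in particular whether smoothness in the sense of \eqref{V} would suffice. We show that it does not. The following statements hold for every $l\ge1$.
\begin{enumerate}
\item Let $\mathcal U\subset\cX$ be open and non-empty, and let $\varepsilon>0$. For every sufficiently large $E_0$ there is a periodic $V\in\mathcal U$ such that the interval $(E_0,E_0+\varepsilon)$ is not contained in the spectrum of $H$.
\item For all $V$ in a dense $G_\delta$ subset of $\cX$ the spectrum of $H$ has infinitely many gaps, and so contains no semiaxis.
\end{enumerate}
Thus no power law can replace the decay condition of \cite{KL1,KL2}, however small and smooth the potential is. We do not locate the threshold between the two regimes, and we do not claim that the generic spectrum is nowhere dense. The proof uses $d=2$.

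The difficulty is quantitative. A perturbation of period $L$ and size $L^{-A}$ is much too weak to stop a wave which crosses a period with velocity of order one. We first slow down all waves of a given energy, and only then confine them. There are four steps.

In the first step we bring many Bloch waves into exact resonance and couple them so that a band function becomes flat to a prescribed order $m$ at several points. In the second step we couple all other waves of the same energy to one of these points. This gives an energy window of length $\eta=L^{-m/100}$ in which every band is much narrower than $\eta$. In the third step we separate the bands in the window from each other. The remaining flat points serve here to connect distant parts of the period cell. In the fourth step a slowly varying potential of size $\eta$ localizes every band by the Wannier--Stark effect, and the spectrum in the window becomes thin. All periods, and all losses in the estimates, are powers of $L$ with exponents \emph{independent of $m$}, while the perturbations have size about $\eta^{1/2}$. For large $m$ they are therefore small in any given norm $\|\cdot\|_A$.

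Several ingredients have known ancestors. Lemma \ref{L:nonres} is a simple form of non-resonant perturbation theory \cite{K}. Resonant perturbations with an enlarged period were used by Parnovski and Shterenberg \cite{PS} for the opposite purpose of making band edges non-degenerate. The proof of Lemma \ref{L:W} follows the decoupling argument for partial circulant matrices \cite{R}. Lemma \ref{L:prob} is an estimate of Minami type \cite{M}, proved by the method used for singular sets of convex functions \cite{AAC}; it quantifies the codimension count of von Neumann and Wigner. Lemma \ref{L:J} is a version of adiabatic band decoupling \cite{N}, and the triviality of Bloch bundles is discussed in \cite{Pa}. Apart from standard Floquet, perturbation and elliptic theory, the only result we quote is the inequality \eqref{tropp}.

Sections 2--5 contain the four steps. Statements 1 and 2 are proved in Section 6. Three technical proofs are in the appendices.

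\section{The First Approximation}

\subsection{Operator $H^{(1)}$}
All periods are powers of $2$. For a potential of period $L$, let $H(k)$ be the operator \eqref{H} in the space $\cH_k$ of functions with $u(x+Ln)=e^{iLk\cdot n}u(x)$, $n\in\Z^2$. The norm in $\cH_k$ is the root mean square over a cell, so plane waves have norm one. For $\kappa\in\C^2$ we understand $H(k+\kappa)$ as $e^{-i\kappa\cdot x}He^{i\kappa\cdot x}$ acting in $\cH_k$. If the period is replaced by a multiple, the new fiber is an orthogonal sum of old ones. Complex conjugation maps $H(k)$ to $H(-k)$.

\begin{theorem}\label{T:flat}
Let $K\ge1$, let $m\ge6$ be even, let $\varepsilon>0$, and let $\mathcal U\subset\cX$ be open and non-empty. For every sufficiently large $E_0$ there are a trigonometric polynomial $V^{(1)}\in\mathcal U$ of some period $L_1$, an energy $E\in(E_0,E_0+\varepsilon)$ and points $k_0,\dots,k_K$ such that $H^{(1)}=(-\Delta)^l+V^{(1)}$ has the following properties. Here $\Lambda=\Lambda_{L_1}$.
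\begin{enumerate}
\item[(a)] No non-trivial integer combination of the $k_i$ lies in $\Lambda$.
\item[(b)] $E$ is a simple eigenvalue of $H^{(1)}(k_i)$. For its continuation $\lambda_i$, the difference $\lambda_i(k_i+\zeta)-E$ is a positive definite form of degree $m$ plus $O(|\zeta|^{m+1})$.
\item[(c)] On some finite-dimensional space of real $L_1$-periodic trigonometric polynomials, the map sending a perturbation to the Taylor polynomials of degree $m-1$ of all $\lambda_i$ at $k_i$ is a submersion at zero.
\item[(d)] For each $R>0$, the set of $q\in\R^2/\Lambda$ which are at distance at least $R$ from all $\pm k_i$ and satisfy $\dist(E,\sigma(H^{(1)}(q)))\le t$ has measure $O(t^{1/2})$. Also, $E\notin\sigma(H^{(1)}(k_0\pm k_i\pm k_j))$, unless this point is one of $\pm k_0,\dots,\pm k_K$.
\end{enumerate}
\end{theorem}

\subsection{A finite-dimensional model}
For $z\in\R^2$ let $A(z)$ be the symmetric matrix with indices $0,\dots,M$ whose only non-zero entries are
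\begin{equation}\label{model}
A_{jj}=\theta+a_j+v_j\cdot z,\qquad A_{0j}=A_{j0}=c_j\quad(j\ge1).
\end{equation}
Suppose that $A(0)$ has a simple eigenvalue near zero. We denote its continuation by $\nu(z)$, and the Taylor polynomial of $\nu$ of degree $m-1$ by $\mathcal J$.

\begin{lemma}[Geometric Lemma]\label{L:model}
There are $M$, numbers $a_j$, pairwise non-parallel unit vectors $v_j^*$, and $c_j^*>0$, such that at $(v,\theta,c)=(v^*,0,c^*)$ zero is a simple eigenvalue of $A(0)$ and $\mathcal J=0$. The following holds near this point.
\begin{enumerate}
\item The map $c\mapsto\mathcal J$ is a submersion.
\item If $\mathcal J=0$, the part of $\nu$ of degree $m$ is positive definite.
\item If $\mathcal J=0$ and $z\ne0$, there is a vector $y=(1,y')$ in the space of $(\theta,c)$, tangent to $\{\mathcal J=0\}$, such that $\la u,(\partial_yA)u\ra\ge|u|^2/2$ on $\ker A(z)$. Moreover $|y|\le C_0$, with $C_0$ independent of $z,v,\theta,c$.
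\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise non-parallel vectors $v_0^*,p_1,\dots,p_M$, with $|v_0^*|=1$, so that no non-zero polynomial of degree at most $m$ vanishes at $M-1$ of the $p_j$. Then the moments of order at most $m$ of $\sum w_j\delta_{p_j}$ can be prescribed, even if one weight is fixed. Hence there are real $w_j$, all non-zero, with
\[
f(z):=v_0^*\cdot z-\sum_{j=1}^M\frac{w_j}{1+p_j\cdot z}=|z|^m+O(|z|^{m+1}).
\]
Put $a_0=0$, $a_j=\operatorname{sign}(w_j)/|p_j|$, $v_j^*=a_jp_j$ and $c_j^*=(a_jw_j)^{1/2}$. Then $f$ is the Schur complement of $A(z)$ at the index $0$. Near $z=0$, the eigenvalue $\nu$ is this Schur complement times a positive analytic function, also for nearby parameters. This gives Statements 1 and 2. By Statement 1 there is a bounded tangent vector $y^0=(1,\cdot)$.

For small $z\ne0$ the kernel is trivial, by Statement 2. If $u\in\ker A(z)$ and $|u|=1$, then $(v_j\cdot z)u_j=O(1)$ for all $j$. So $|u_0u_j|=O(1/|z|)$ for $j\ge1$, and $y^0$ works for large $z$. By compactness it remains to treat one $z\ne0$ at the point $(v^*,0,c^*)$.

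If $1+p_j\cdot z=0$ for some $j$, then $u_0=0$ on the kernel, and $y^0$ works. Otherwise a non-trivial kernel is spanned by one vector with $u_0\ne0$. A variation of $c$ changes $\la u,Au\ra$ by $-|u_0|^2\sum\delta w_j/(1+p_j\cdot z)$. It is tangent to $\{\mathcal J=0\}$ exactly when $\sum\delta w_j\delta_{p_j}$ annihilates the polynomials of degree less than $m$. Suppose that all these variations give zero. Then $(1+p\cdot z)^{-1}$ agrees at the $p_j$ with such a polynomial $P(p)$. It follows that $(1+p\cdot z)P(p)-1$ vanishes identically, which is impossible. So we can add a suitable tangent variation of $c$ to $y^0$.
\end{proof}

\subsection{Perturbation formulae}
Let $H_0=(-\Delta)^l+V_0$, where $V_0$ is a real trigonometric polynomial of period $L_0$ whose set of frequencies $S$ does not contain $0$. Put $\Lambda_0=\Lambda_{L_0}$ and $E_0=\rho^{2l}$. Let $e_a$ be finitely many pairwise non-parallel unit vectors with irrational slopes. In this section $o(1)$ refers to $\rho\to\infty$.

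\begin{lemma}\label{L:nonres}
For large $\rho$ there are $E\in(E_0,E_0+\varepsilon)$ and points $\xi_a=\rho e_a+O(1/\rho)$ such that $\{q:E\in\sigma(H_0(q))\}$ has measure zero and the following holds.
\begin{enumerate}
\item For $|\xi-\xi_a|\le\rho^{-8l}$ the operator $H_0(\xi)$ has exactly one eigenvalue $\lambda(\xi)$ within $\rho^{-5l}/2$ of $E$, and $\lambda(\xi_a)=E$. Its normalized eigenfunction is $\phi_\xi=e^{i\xi\cdot x}+o(1)$, and $\nabla\lambda=2l\rho^{2l-1}(e_a+o(1))$.
\item For $g\in S\setminus(S+S)$,
\[
\widehat{|\phi_\xi|^2}(g)=\hat V_0(g)\,\frac{|g|^2+2(l-1)(e_a\cdot g)^2}{2l\rho^{2l}(e_a\cdot g)^2}+o(\rho^{-2l}).
\]
\item Let $\xi,\xi'$ lie within $\rho^{-9l}$ of $\xi_a,\xi_{a'}$, where $a\ne a'$, and let $\lambda(\xi)=\lambda(\xi')=E$. Put $b=\xi'-\xi$. Then $e^{ib\cdot x}$, compressed to a map from $\ker(H_0(q)-E)$ to $\ker(H_0(q+b)-E)$, has norm $o(1)$, uniformly in $q\not\equiv\xi,-\xi'\pmod{\Lambda_0}$.
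\end{enumerate}
Except for the equality $\lambda(\xi_a)=E$, Statements 1--3 persist if $V_0$ is changed by a real $L_0$-periodic function bounded by $\rho^{-20l}$.
\end{lemma}

\begin{proof}
Fix a large $G$. For $|\xi-\rho e_a|\le1$, compress $H_0(\xi)$ to the waves $e^{i(\xi+g)\cdot x}$ with $g\in\Lambda_0$, $|g|\le G$. The numbers $\varphi_g=|\xi+g|^{2l}-|\xi|^{2l}$, $g\ne0$, have size $\rho^{2l-1}$. The perturbation series gives an eigenvalue $\lambda^\flat(\xi)$ and a unit eigenvector $\psi_\xi$. The term of order $n$ in $\psi_\xi$ is $O(\rho^{-n(2l-1)})$, and each of its frequencies $g$ is a sum of $n$ elements of $S$. Hence, for large $G$,
\begin{equation}\label{quasi}
\begin{gathered}
\|(H_0-\lambda^\flat)\psi_\xi\|=O(\rho^{-20l}),\\
\lambda^\flat-|\xi|^{2l}=O(\rho^{-1}),\qquad\nabla(\lambda^\flat-|\xi|^{2l})=O(\rho^{-2}).
\end{gathered}
\end{equation}

Let $\xi=te_a$, and let $H^\perp(t)$ be the compression of $H_0(\xi)$ to all waves with $g\ne0$. A direct computation gives
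\[
t\partial_t\varphi_g=2l\varphi_g-l|\xi+g|^{2l-2}\bigl(|\xi+g|^2-t^2+|g|^2\bigr)\le3l|\varphi_g|-l|\xi+g|^{2l-2}|g|^2.
\]
A unit eigenvector $u$ of $H^\perp-\lambda^\flat$ with eigenvalue in $[-1,1]$ satisfies $\sum\varphi_g^2|u_g|^2\le(\|V_0\|_\infty+2)^2$. So all but $o(1)$ of its mass lies where $|g|>G$ and $|\xi+g|\ge1$. If $G$ is large, every eigenvalue in $[-1,1]$ therefore decreases in $t$ at a rate of at least $1/\rho$. Only $O(\rho^2)$ eigenvalues are involved. Consequently the values $\lambda^\flat(te_a)\in(E_0,E_0+\varepsilon)$ for which $H^\perp-\lambda^\flat$ has an eigenvalue in $[-\rho^{-5l},\rho^{-5l}]$ form a set of measure $O(\rho^{2l+2-5l})=o(1)$.

Choose $E$ outside these sets, and outside the countable set of energies which are eigenvalues for a set of $q$ of positive measure. By interlacing and \eqref{quasi}, at the point where $\lambda^\flat(te_a)=E$ there is exactly one eigenvalue within $\rho^{-5l}$ of $E$. In a disc of radius $2\rho^{-8l}$ the eigenvalues near $E$ move by $o(\rho^{-5l})$. There $\lambda=\lambda^\flat+O(\rho^{-20l})$ and $\phi_\xi=\psi_\xi+O(\rho^{-15l})$. The gradient is given by the Feynman--Hellmann formula, and a shift of $t$ by $O(\rho^{-20l})$ defines $\xi_a$. This proves Statement 1.

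In Statement 2 the term of first order is $-\hat V_0(g)(\varphi_g^{-1}+\varphi_{-g}^{-1})$. There is no term of second order, since $g\notin S+S$. The higher terms are $o(\rho^{-2l})$.

For Statement 3, take unit vectors $u,u'$ in the two kernels. Up to $o(1)$, their Fourier coefficients are supported in the annulus $||\omega|-\rho|\le\rho^{-1/2}$. Both $\omega$ and $\omega+b$ lie in the annulus only if $\omega$ is within $O(\rho^{-1/2})$ of $\xi$ or of $-\xi'$. So at most two terms of $\la u',e^{ib\cdot x}u\ra$ matter. By conjugation it suffices to treat $\omega$ near $\xi$. By \eqref{quasi}, $\hat u(\omega)\hat u'(\omega+b)=o(1)$ unless both $\lambda^\flat(\omega)$ and $\lambda^\flat(\omega+b)$ are within $\rho^{-10l}$ of $E$. The two gradients are transversal, so this forces $|\omega-\xi|=O(\rho^{-10l})$. Statement 1 then gives $\lambda(\omega)=\lambda(\omega+b)=E$, and hence $\omega=\xi$.

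These arguments used only \eqref{quasi} and the isolation of $\lambda$. Both survive a change of size $\rho^{-20l}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:flat}}
\subsubsection{Choice of resonant points}
Take a trigonometric polynomial $V_0\in\mathcal U$. After a shift of energy we may assume that its mean is zero. Put $J=(K+1)(M+1)$. Add to $V_0$ small non-zero multiples of $\cos(g_p\cdot x)$, $p\le J$. We take the $g_p\in\Lambda_0$ pairwise non-parallel, and growing so fast that $g_p\in S\setminus(S+S)$ for the new set $S$.

The functions $e\mapsto|g_p|^2(e\cdot g_p)^{-2}+2(l-1)$ have different poles, so they are linearly independent. Hence we can choose directions $e_{ij}$, $0\le i\le K$, $0\le j\le M$, close to $v_j^*$, at which these functions form an invertible matrix. We take them pairwise non-parallel and with irrational slopes. Apply Lemma \ref{L:nonres} with $\rho$ large, and call the points $\xi_{ij}$. Consider the potentials $V_0+\sum\tau_p\cos(g_p\cdot x)$. By Statement 2 of that lemma, the map $\tau\mapsto(\lambda(\xi_{ij};\tau))_{ij}$ is a local diffeomorphism at $\tau=0$.

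Put $b_{ij}=\xi_{ij}-\xi_{i0}$ for $j\ge1$. Moving the $\xi_{ij}$ slightly along the level curves $\lambda=E$, we can arrange that
\begin{equation}\label{neigh}
E\notin\sigma\bigl(H_0(\xi_{i'j'}\pm b_{ij})\bigr),\quad\text{except at }\xi_{i0}+b_{ij}\text{ and }\xi_{ij}-b_{ij}.
\end{equation}
Indeed, every other point in \eqref{neigh} involves at least two of the $\xi$'s, and the level curves have non-parallel tangents. So the point depends submersively on their positions, and generically it misses a given closed null set.

Now move the points once more, by a much smaller amount, so that all $b_{ij}$ are dyadic and no non-trivial integer combination of the $k_i:=\xi_{i0}$ is dyadic. There is an analytic curve $\tau(s)$, with $\tau(0)$ as small as we wish, such that $\lambda(\xi_{ij};\tau(s))=E+sa_j$. For $\vartheta=(\theta,(c_{ij}))$ put
\[
H_{s,\vartheta}=H_0+\sum_p\tau_p(s)\cos(g_p\cdot x)+s\Bigl(\theta+2\sum_{i,j}c_{ij}\cos(b_{ij}\cdot x)\Bigr).
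\]
Let $L_1$ be a common period, and write $H_*$ for this operator at $s=0$. Both \eqref{neigh} and Statement 3 of Lemma \ref{L:nonres} hold for $H_*$. Property (a) is clear, and for small $s$ the potential is in $\mathcal U$. From now on $\rho$ is fixed and fibers refer to the period $L_1$.

\subsubsection{The flat points}
Write $\ker(H_*(k_i)-E)=\cK_i'\oplus\cK_i''$, where $\cK_i'$ is spanned by the $\phi_{\xi_{ij}}$. By Lemma \ref{L:nonres}(3),
\begin{equation}\label{weak}
\begin{gathered}
\text{every }\cos(b_{i'j}\cdot x)\text{ has a compression of norm }o(1)\text{ to }\cK_i'',\\
\text{and to }\ker(H_*(k)-E)\text{ for }k\not\equiv\pm k_0,\dots,\pm k_K.
\end{gathered}
\end{equation}
Put $k=k_i+sz/(2l\rho^{2l-1})$. The eigenvalues of $s^{-1}(H_{s,\vartheta}(k)-E)$ which stay bounded as $s\to0$ are those of a finite matrix, analytic in $(z,\vartheta,s)$. At $s=0$ it is the compression of the first-order terms to $\cK_i'\oplus\cK_i''$. By \eqref{neigh} it is a direct sum $A_i(z)\oplus B_i(z)$. After a choice of phases, $A_i$ is the matrix \eqref{model} with $v_j=e_{ij}+o(1)$ and $c_j=c_{ij}(1+o(1))$.

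Let $\cM_0$ be the set of $\vartheta$ near $(0,c^*,\dots,c^*)$ for which $\mathcal J=0$ for every $A_i$. By Lemma \ref{L:model} it is a manifold, and it contains a curve parametrized by $\theta$ with bounded derivative. By \eqref{weak}, all $B_i(0)$ increase strictly along this curve. So we can choose $\vartheta^*\in\cM_0$ at which they are all invertible. Zero is then a simple eigenvalue of $A_i(0)\oplus B_i(0)$.

By the implicit function theorem, for small $s>0$ there is a manifold $\cM_s$ of parameters for which (b) and (c) hold. It converges to $\cM_0$ in $C^1$ near $\vartheta^*$.

\subsubsection{The other eigenvalues}
Let $\vartheta_s\in\cM_s$ tend to $\vartheta^*$. We claim that the following holds for small $s$.

\smallskip
\noindent$(*)$ \emph{For every $k\not\equiv\pm k_0,\dots,\pm k_K$ there is $y$, tangent to $\cM_s$ at $\vartheta_s$, such that $\partial_yH_{s,\vartheta}$ is positive definite on $\ker(H_{s,\vartheta_s}(k)-E)$.}
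\smallskip

Suppose that this fails along a sequence $s\to0$ at points $k(s)\to k$. If $k\equiv\pm k_i$, we may assume $k=k_i$ by conjugation, and that the corresponding $z(s)$ has a finite limit $z$ or tends to infinity in a definite direction. The limit $z=0$ is impossible. In that case only $\lambda_i$ could equal $E$, and $\lambda_i>E$ in a punctured neighborhood of $z=0$ which does not depend on $s$.

Choose $y$ tangent to $\cM_0$, with $\theta$-component $1$ and with size bounded independently of $\rho$. If $z$ is finite, take its $i$-th part from Lemma \ref{L:model}(3). Approximate $y$ by tangent vectors to $\cM_s$. Passing to the limit, we get a unit vector $u\in\ker(H_*(k)-E)$ on which the potential $Y=1+2\sum y_{i'j}\cos(b_{i'j}\cdot x)$ has non-positive expectation.

If $k\not\equiv\pm k_i$ for all $i$, this contradicts \eqref{weak}. Otherwise write $u=u'+u''$ with $u'\in\cK_i'$ and $u''\in\cK_i''$. There are no cross terms, and $\la u'',Yu''\ra\ge\|u''\|^2/2$. If $z$ is finite, then $u'\in\ker A_i(z)$, so $\la u',Yu'\ra\ge\|u'\|^2/2$. If $z(s)\to\infty$ in the direction $\hat z$, the eigenvalue equation gives $(v_j\cdot\hat z)u'_j=0$ for all $j$. Then $u'$ has at most one non-zero coordinate, and $\la u',Yu'\ra=\|u'\|^2$. Each case is a contradiction, which proves $(*)$.

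Fix such an $s$, and remove small discs about the $\pm k_i$. In these discs $E$ is an eigenvalue only at the centers, for all $\vartheta\in\cM_s$ near $\vartheta_s$. By $(*)$ and compactness, the complement is covered by finitely many open sets with the following property. On each of them, all eigenvalues near $E$ increase at a definite rate along a family of coordinate lines in a neighborhood of $\vartheta_s$ in $\cM_s$. So for each $q$ in the complement, the parameters with $\dist(E,\sigma(H_{s,\vartheta}(q)))\le t$ have measure $O(t)$, uniformly in $q$. Integrate in $q$, multiply by $t^{-1/2}$, and sum over $t=2^{-n}$. This shows that (d) holds for almost every such $\vartheta$. \qed

\section{The Second Approximation}

\subsection{Preparation of the operator}
We need an elementary fact about the Bessel kernel
\[
\gamma(x)=(2\pi)^{-2}\int e^{i\xi\cdot x}(1+|\xi|^2)^{-2}\,d\xi,
\]
which is continuous, positive and exponentially decaying.

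\begin{lemma}\label{L:Xi}
There are a finite set $\Xi\subset[0,2\pi)^2$ and $c>0$ with the following property. Let $y\in[-1,1]^2$, and let $(s_n)_{n\in\Z^2}$ satisfy $|s_n|\le2(1+|n_1|+|n_2|)\sigma$, where $\sigma=\max(|s_{(0,0)}|,|s_{(1,0)}|,|s_{(0,1)}|)$. Then
\[
\max_{\xi\in\Xi}\Bigl|\sum_ne^{-i\xi\cdot n}\gamma(y-n)s_n\Bigr|\ge c\sigma.
\]
\end{lemma}

\begin{proof}
The pairs $(y,s)$ with $\sigma=1$ form a compact set in the product topology. For each pair the sum is a non-zero Fourier series in $\xi$, and for each $\xi$ it is continuous in the pair.
\end{proof}

We apply Theorem \ref{T:flat} with $K=500|\Xi|$. Divide the indices $1,\dots,K$ into $500$ groups, and label the members of each group by the elements $\xi^{(i)}$ of $\Xi$. Let $L$ be a large period, and put
\[
r=L^{-1/100},\qquad\eta=r^m,\qquad\mu=\eta^{1/2}.
\]
From now on $o(1)$ refers to $L\to\infty$. We write $a\lesssim b$ if $a\le\mathrm{const}\cdot b$, where the constant may depend on $m$ and $H^{(1)}$, but not on $L$. \emph{Exponents denoted by $C$ never depend on $m$ or on $H^{(1)}$.} The number $m$ is taken large in terms of these exponents. Quantities $O(L^C\eta^{1/4})$ are then smaller than all the powers of $L$ with which we compare them, and we call them \emph{negligible}.

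Fix a small $R>0$ such that the following holds.
\begin{itemize}
\item The cosets $\sum n_ik_i+\Lambda$ with $\sum|n_i|\le3$ are more than $10R$ apart.
\item For $|q-k_i|\le3R$ the eigenvalue $\lambda_i$ is isolated, and $\lambda_i-E\asymp|q-k_i|^m$.
\item Apart from the $\lambda_i$ and their reflections, no eigenvalue is close to $E$ when $q$ is within $3R$ of a point $k_0\pm k_i\pm k_j$.
\end{itemize}

For $i\ge1$ choose $\kappa_i=k_i+O(1/L)$ with $L\kappa_i\equiv\xi^{(i)}\pmod{2\pi\Z^2}$. By Theorem \ref{T:flat}(c), an $L_1$-periodic perturbation of size $O(\mu L^4)$ turns $H^{(1)}$ into an operator $\tilde H$ for which $h_i=\lambda_i-E$ satisfy
\begin{equation}\label{hi}
h_0(q)\asymp|q-k_0|^m,\qquad h_i(q)=\mu\bigl(1+L^2|q-\kappa_i|^2\bigr)^2+\tilde h_i(q)\quad(i\ge1).
\end{equation}
Here $\tilde h_i\asymp|q-k_i|^m$, and $h_0$ and the $\tilde h_i$ are analytic with bounds uniform in $L$.

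In the rest of the paper $\cH_k$ refers to the period $L$. It is the sum of the $L_1$-fibers with $q\in(k+\Lambda_L)/\Lambda$. For $q$ within $R$ of $\pm k_i$, let $\phi_q$ be the normalized Bloch wave of $\tilde H$ with eigenvalue $E+h_i(q)$, where $h_i(-q)=h_i(q)$. Let $P_i$ be the projection onto these waves, and put $P=\sum P_i$ and $Q=I-P$. Let $P_\flat$ be the projection onto the $\phi_q$ with $|q-k_0|\le r$. Define a weight $D$ by
\[
D\phi_q=(h_i(q)+\eta)\phi_q,\qquad D=1+|\tilde H-E|\ \text{ on the range of }Q.
\]
Thus $D\ge\eta$ everywhere, and $D\ge\mu$ on the range of $I-P_0$.

\subsection{Operator $H^{(2)}$}
The next lemma says that one potential can couple all remaining waves of energy near $E$ to the flat point $k_0$.

\begin{lemma}\label{L:W}
There is a real $L$-periodic trigonometric polynomial $W$ with the following properties. Its frequencies are bounded independently of $L$, none of them is within $2R$ of $\pm k_i\pm k_j+\Lambda$, and $\|W\|_\infty=\sqrt\eta$. For every $k$, and every $\alpha\in Q\cH_k$ in the spectral subspace $|\tilde H-E|\le r^8$,
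\begin{equation}\label{obs}
\|P_\flat W\alpha\|\ge r^2\sqrt\eta\,\|\alpha\|.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{A:1}. Note that $PWP=0$. Put $H^{(2)}=\tilde H+W$. We call $H=H^{(2)}+Y+Z$ \emph{admissible} if $Y$ and $Z$ are real and $L$-periodic,
\[
\|Y\|_\infty\le\eta,\qquad\|Z\|_\infty\le L^{-2}\sqrt{\eta\mu},
\]
and $Z$ has no frequencies within $2R$ of $\Lambda$ or of $\pm2k_0+\Lambda$. Then $P_0ZP_0=0$, and so
\begin{equation}\label{Z}
\|D^{-1/2}ZD^{-1/2}\|\lesssim\|Z\|_\infty/\sqrt{\eta\mu}\le L^{-2}.
\end{equation}

\subsection{Perturbation formulae}

\begin{theorem}\label{T:slow}
Let $H$ be admissible and let $k$ be real.
\begin{enumerate}
\item For $|z-E|\le10\eta$,
\begin{equation}\label{gard}
\|D^{1/2}u\|\lesssim r^{-10}\bigl(\|D^{-1/2}(H(k)-z)u\|+\sqrt\eta\,\|u\|\bigr).
\end{equation}
\item We have $\|D^{1/2}(H(k)-E-i\eta)^{-1}D^{1/2}\|\lesssim r^{-20}$. Moreover, for complex $|\kappa|\le L^{-2}$, $\|(H(k+\kappa)-E-i\eta)^{-1}\|\lesssim r^{-20}/\eta$.
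\item While an eigenvalue stays within $10\eta$ of $E$, its Lipschitz constant in $k$ is $O(r^{-21}\eta)$. In particular, every band which meets $[E,E+8\eta]$ has length $o(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $Y=Z=0$. Put $f=(H-z)u$, and let $F$ be the bracket in \eqref{gard}. Write $Qu=\alpha'+\alpha''$, where $\alpha''$ is the part with $|\tilde H-E|\le r^8$. Projecting the equation, and using $PWP=0$ and $\|W\|=\sqrt\eta$, we get
\[
\|D^{1/2}Pu\|\lesssim F+\|Qu\|,\qquad\|D^{1/2}\alpha'\|\lesssim r^{-8}F.
\]
On the range of $P_\flat$ we have $D\lesssim\eta$. Hence
\[
\|P_\flat W\alpha''\|=\|P_\flat f-P_\flat(\tilde H-z)u-P_\flat W\alpha'\|\lesssim\sqrt\eta\,r^{-8}F,
\]
and \eqref{obs} gives $\|\alpha''\|\lesssim r^{-10}F$. This proves \eqref{gard}. The term $Y$ changes $F$ by at most $\sqrt\eta\|u\|$, and $Z$ is absorbed by \eqref{Z}.

For $z=E+i\eta$ we have $\eta\|u\|^2\le|\la u,f\ra|\le\|D^{1/2}u\|\,\|D^{-1/2}f\|$. Together with \eqref{gard} this gives the first bound in Statement 2.

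Next consider an $L_1$-fiber with $q$ within $R$ of some $\pm k_i$. Let $\Pi(\kappa)$ be the Riesz projection of $\tilde H(q+\kappa)$ which continues the projection onto $\phi_q$. On this fiber put
\[
\mathcal T=\Pi(\kappa)\Pi(0)+(I-\Pi(\kappa))(I-\Pi(0)),
\]
and put $\mathcal T=I$ on all other fibers. Then $\mathcal T=I+O(|\kappa|)$. The operator $\mathcal T^{-1}\tilde H(k+\kappa)\mathcal T$ commutes with each $P_i$, and it equals $E+h_i(q+\kappa)$ on $\phi_q$. Consider
\[
D^{-1/2}\bigl(\mathcal T^{-1}H(k+\kappa)\mathcal T-H(k)\bigr)D^{-1/2},\qquad|\kappa|\le L^{-2}.
\]
By \eqref{hi}, the contribution of $\tilde H$ is $O(|\kappa|/r)$ on the range of $P_0$. It is $O(L|\kappa|)$ on the ranges of the other $P_i$, and $O(|\kappa|)$ on the range of $Q$. The contributions of $W,Y,Z$ are $O(|\kappa|)$, because $\mathcal T$ preserves every $L_1$-fiber and hence the zero blocks of $W$ and $Z$. Since $r^{-20}L|\kappa|=o(1)$, a Neumann series gives the second bound.

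Finally, let $u$ be a unit eigenvector with eigenvalue within $10\eta$ of $E$. By \eqref{gard},
\begin{equation}\label{conc}
\|D^{1/2}u\|\lesssim r^{-10}\sqrt\eta,\qquad\|Qu\|\lesssim r^{-10}\sqrt\eta,\qquad\|u-P_0u\|\lesssim r^{-10}\eta^{1/4}.
\end{equation}
For $i\ge1$, projecting the equation by $P_i$ gives
\[
\|D^{1/2}P_iu\|\lesssim\mu^{-1/2}\bigl(\sqrt\eta\|Qu\|+\eta+\|Z\|_\infty\bigr)\lesssim L^{-2}\sqrt\eta.
\]
Apply the Feynman--Hellmann formula to $\mathcal T^{-1}H(k+\kappa)\mathcal T$ along a real line. The derivative of the eigenvalue is $O(r^{-1}r^{-20}\eta+L\cdot L^{-4}\eta)$. The cell of quasimomenta has diameter $O(1/L)$, so Statement 3 follows.
\end{proof}

\section{The Third Approximation}

We use the intervals
\[
I_1=[E+\eta/4,E+8\eta],\quad I_2=[E+\eta/2,E+7\eta],\quad I_3=[E+\eta,E+6\eta].
\]
Eigenvalues are counted with multiplicity.

\begin{theorem}\label{T:simple}
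There is an admissible $H^{(3)}=H^{(2)}+Y+Z$, where $Y$ and $Z$ are trigonometric polynomials with frequencies at most $L^C$, such that for every $k$ any two eigenvalues of $H^{(3)}(k)$ in $I_3$ differ by at least $L^{-C}\eta$.
\end{theorem}

\subsection{A measure estimate}

\begin{lemma}\label{L:prob}
Let $H_t=H'+\sum_{p=1}^Jt_pX_p$ be admissible for all $t$ in a unit cube. Assume that $J\le L^C$ and $\|D^{-1/2}X_pD^{-1/2}\|\le1$. Fix $k$, $\nu\in\{1,3\}$ and $\delta,\sigma\in(0,1)$. Let $\mathcal E$ be the set of $t$ with the following property. The operator $H_t(k)$ has two or four orthonormal eigenvectors $u_a$, with eigenvalues in a subinterval of $I_1$ of length $\delta\eta$, and the linear map
\begin{equation}\label{map}
s\mapsto\text{the traceless part of }\Bigl(\eta^{-1}\sum_ps_p\la u_a,X_pu_b\ra\Bigr)_{ab}
\end{equation}
has at least $\nu$ singular values $\ge\sigma$. Then $|\mathcal E|\le L^C\sigma^{-18}\delta^\nu$.
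\end{lemma}

The proof is in Appendix \ref{A:2}.

\subsection{Removal of large clusters}
Put $d(k)=\max(|\sin Lk^{(1)}|,|\sin Lk^{(2)}|)$, where $k^{(1)},k^{(2)}$ are the coordinates of $k$. This function vanishes at the four quasimomenta with $k\equiv-k$.

\begin{lemma}\label{L:Y}
There are a real trigonometric polynomial $Y$, with $\|Y\|_\infty\le\eta$ and frequencies at most $L^C$, and a number $\delta_1=L^{-C}$, such that the following holds. A subinterval of $I_2$ of length $\delta_1\eta$ contains at most three eigenvalues of $(H^{(2)}+Y)(k)$. If $d(k)\le\delta_1$, it contains at most one.
\end{lemma}

\begin{proof}
Let $X_p$, $p\le J$, be $\eta/J$ times the $L$-periodic sines and cosines with frequencies at most $L^{C_1}$. Let $t$ be uniform in $[0,1]^J$. Take $q\le4$ orthonormal eigenvectors with eigenvalues in $I_1$. By elliptic regularity their $C^1$ norms are $O(L)$.

The mean of $|\det(u_a(x_b))|^2$ over $x_1,\dots,x_q$ equals $q!$. So the determinant has modulus at least one at some points $x_b$. The map $s\mapsto\bigl(\sum_bs_b\bar u_a(x_b)u_{a'}(x_b)\bigr)_{aa'}$ is then bounded below by $cL^{-6}$. If $C_1$ is large, the point masses can be replaced by Fej\'er kernels. Passing to traceless parts loses one dimension. Hence \eqref{map} has $q-1$ singular values $\ge L^{-C}$.

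By Lemma \ref{L:prob}, for fixed $k$ four eigenvalues lie in a subinterval of $I_1$ of length $2\delta_1\eta$ with probability at most $L^C\delta_1^3$. For two eigenvalues the probability is at most $L^C\delta_1$. Use the first bound on a $(\delta_1/L)$-net of $O(\delta_1^{-2})$ quasimomenta, and the second at the four zeros of $d$. If $\delta_1$ is a sufficiently small power of $L$, some $t$ avoids all these events. Theorem \ref{T:slow}(3) extends the conclusion to all $k$.
\end{proof}

\subsection{Interaction through the auxiliary flat points}
Two eigenvectors may live in distant parts of the cell, and then a potential cannot couple them in the first order. We couple them in the second order through the points $k_i$, $i\ge1$. By \eqref{hi}, the Green functions of these points have range $L$.

Let $G_i$ be the operator which multiplies $\phi_{\pm q}$, for $q$ near $k_i$, by $\chi(q-k_i)/h_i(q)$, and which is zero on the range of $I-P_i$. Here $\chi$ is a smooth cutoff, supported in the disc of radius $R$ and equal to $1$ near $0$. For a real $L$-periodic function $w$ put
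\[
\mathcal Q_i^w(u,v)=\mu\la wP_0u,G_iwP_0v\ra.
\]

\begin{lemma}\label{L:form}
There is an exponent $C_2$ with the following property. Let $d(k)\ge\delta_1$. Let $u_a$ be at most three orthonormal eigenvectors of $(H^{(2)}+Y)(k)$ with eigenvalues in $I_2$, and let $T$ be a Hermitian matrix of Hilbert--Schmidt norm one. Then each of the $500$ groups contains an index $i$ such that the quadratic form
\[
w\mapsto\sum_{a,b}T_{ab}\mathcal Q_i^w(u_a,u_b),
\]
restricted to real trigonometric polynomials with frequencies at most $L^{C_2}$, has an eigenvalue of modulus at least $L^{-C}$.
\end{lemma}

\begin{proof}
The kernel of $G_i$ on $\R^2$ is $2\re G_i^+$, where
\[
G_i^+(x,y)=(2\pi)^{-2}\int\chi(q-k_i)h_i(q)^{-1}\phi_q(x)\overline{\phi_q(y)}\,dq.
\]
Substitute $q=\kappa_i+\xi/L$. By \eqref{hi}, $\mu/h_i$ converges to $(1+|\xi|^2)^{-2}$ together with its $\xi$-derivatives, and all of these are $O((1+|\xi|^2)^{-2})$. Hence
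\begin{equation}\label{kernel}
\mu L^2G_i^+(x,y)=e^{i\kappa_i\cdot(x-y)}\Bigl(\psi_i(x)\overline{\psi_i(y)}\,\gamma\Bigl(\frac{x-y}L\Bigr)+o(1)\Bigl(1+\frac{|x-y|}L\Bigr)^{-4}\Bigr).
\end{equation}
Here $\psi_i$ is the $L_1$-periodic part of the eigenfunction of $H^{(1)}(k_i)$.

Put $\cN(x,y)=\sum T_{ab}\overline{P_0u_a(x)}\,P_0u_b(y)$. The form is real, so its symmetric kernel on the period cell is $2\mu\re\cK^+$, where
\[
\cK^+(x,y)=\sum_{n\in\Z^2}G_i^+(x,y+Ln)\re\cN(x,y+Ln).
\]
The frequencies of $\cK^+$ in $x$ lie within $2R$ of $k_i\pm k_0+\Lambda$. Those of its conjugate lie in a disjoint set. So $\re\cK^+$ and $\cK^+$ have comparable $L_2$ norms. The gradient of $\mu\cK^+$ is at most $L^C$. It therefore suffices to find one point where $\mu|\cK^+|\ge L^{-C}$. Indeed, the $L_2$ norm is then at least $L^{-C}$, half of it is carried by frequencies at most $L^{C_2}$, and the truncated form has dimension at most $L^C$.

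Bloch waves of $H^{(1)}$ are real analytic. Choose a non-empty open $L_1$-periodic set $O$ on which all $|\psi_i|\ge c$. Waves $\phi_q$ with different $q$ are orthogonal over $O$, and their norms over $O$ are bounded below. So restriction to $O$ is bounded below on the range of $P_0$. By \eqref{conc} the $P_0u_a$ are almost orthonormal. Hence there are $x,y\in O\cap[0,L)^2$ such that $\beta=\cN(x,y)$ satisfies $|\beta|\ge c$.

Now put
\[
s_n=\re\cN(x,y+Ln)=\re\beta\,\cos(Lk\cdot n)-\im\beta\,\sin(Lk\cdot n),
\]
and define $\sigma$ as in Lemma \ref{L:Xi}. Then $|\re\beta|\le\sigma$ and $|\im\beta|\,d(k)\le2\sigma$. So $\sigma\gtrsim\delta_1$, and $(s_n)$ satisfies the growth condition of that lemma. By \eqref{kernel},
\[
\mu L^2|\cK^+(x,y)|\ge c^2\Bigl|\sum_ne^{-i\xi^{(i)}\cdot n}\gamma\Bigl(\frac{x-y}L-n\Bigr)s_n\Bigr|-o(1)\sigma.
\]
By Lemma \ref{L:Xi}, the right-hand side is $\gtrsim\delta_1$ for some $i$ in each group.
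\end{proof}

\subsection{Proof of Theorem \ref{T:simple}}
Let $w_1,\dots,w_K$ be independent standard Gaussian vectors in the space of real trigonometric polynomials from Lemma \ref{L:form}. We work on the event, of probability $1-o(1)$, that the sums of the moduli of their Fourier coefficients are at most $L^C$. Write $\mathcal Q_i=\mathcal Q_i^{w_i}$. Let $w_i'$ be the part of $w_i$ with frequencies within $2R$ of $\pm k_i\pm k_0+\Lambda$. Put
\[
X_i=\tau\sqrt{\eta\mu}\,w_i',\qquad Z=\sum_{i=1}^Kt_iX_i,
\]
where $t$ is uniform in $[1,2]^K$ and independent of the $w_i$. The number $\tau$ is a small power of $L$, chosen last; the exponents below do not depend on it.

The operator $H'+Z$, where $H'=H^{(2)}+Y$, is admissible. By \eqref{Z}, \eqref{conc} and the Feynman--Hellmann formula, $Z$ moves the eigenvalues in $I_1$ by at most $L^C\tau\eta$. So Lemma \ref{L:Y} settles the case $d(k)\le\delta_1$. Fix $k$ with $d(k)\ge\delta_1$.

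\subsubsection{The derivative in $t_i$}
Let $u,v$ be unit eigenvectors of $H'+Z$ with eigenvalues in $I_1$. By the choice of frequencies, $P_iw_i'P_0=P_iw_iP_0$, and $P_jw_i'P_0=0$ for $j\ne i$. Project the eigenvalue equation by $P_i$ and use \eqref{conc}. We obtain
\[
P_iu=-t_i\tau\sqrt{\eta\mu}\;h_i^{-1}P_iw_iP_0u+O(L^C\eta/\mu).
\]
In $\la u,X_iv\ra$, the two terms which pair $P_0$ with $P_i$ are the main ones. By \eqref{conc} the others are $O(L^C\eta^{5/4})$. Since also $h_i^{-1}P_i-G_i=O(1)$,
\begin{equation}\label{der}
\eta^{-1}\la u,X_iv\ra=-2t_i\tau^2\mathcal Q_i(u,v)+\text{negligible}.
\end{equation}

\subsubsection{Reduction to a fixed space}
Take a $(\delta_1\eta/16)$-net of points $z'$ in $I_3$. Let $\mathcal C$ be the spectral subspace of $H'(k)$ for $|\lambda-z'|\le\delta_1\eta/2$, and let $\Pi$ be the projection onto it. There are at most $L^C$ such spaces. They have dimension at most three, and they do not depend on $w$ or $t$.

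Let $u$ be a unit eigenvector of $H'+Z$ with eigenvalue $\lambda$, where $|\lambda-z'|\le\delta_1\eta/4$. Then $(I-\Pi)u=-(H'-\lambda)^{-1}(I-\Pi)Zu$. By \eqref{gard},
\[
\|D^{1/2}(H'-\lambda)^{-1}(I-\Pi)\|\le L^C\eta^{-1/2},\qquad\|D^{-1/2}Zu\|\le L^C\tau\sqrt\eta.
\]
Taking the adjoint in the first bound, we get
\begin{equation}\label{near}
\|u-\Pi u\|\le L^C\tau.
\end{equation}

\subsubsection{The probability estimate}
Fix $\mathcal C$ and $T$. If a real quadratic form has an eigenvalue of modulus at least $L^{-C}$, then its value at a standard Gaussian vector lies in $[-\epsilon,\epsilon]$ with probability at most $L^C\epsilon^{1/2}$. This is seen by diagonalizing the form and conditioning on the other coordinates. The $500$ groups are independent, and $T$ ranges over a sphere in a space of dimension at most $9$. By Lemma \ref{L:form} and a net argument, outside an event of probability $L^C\epsilon^{250-9}$ we have
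\[
\max_i\Bigl|\sum T_{ab}\mathcal Q_i(u_a,u_b)\Bigr|\ge\epsilon\qquad\text{for all }\mathcal C\text{ and all }T.
\]
Take $\epsilon=\tau^{1/2}$. By duality, $s\mapsto\sum s_i\mathcal Q_i|_{\mathcal C}$ then maps the unit ball onto a set containing the ball of radius $\epsilon$ in the space of Hermitian forms on $\mathcal C$.

Put $\delta=\tau^{55}$. Suppose that two eigenvalues of $(H'+Z)(k)$ differ by at most $2\delta\eta$ and lie within $\delta\eta$ of $I_3$. Their eigenvectors satisfy \eqref{near} for a common $\mathcal C$. Since $L^C\tau=o(\epsilon)$, formula \eqref{der} shows that the map \eqref{map} for this pair has three singular values $\ge\tau^3$. By Lemma \ref{L:prob}, the probability that such a pair exists is at most
\[
L^C\bigl(\tau^{120}+\tau^{-54}\delta^3\bigr).
\]
Sum this over a $(\delta/L)$-net of $O(\delta^{-2})$ points in $\{d(k)\ge\delta_1\}$. The total is at most $L^C\tau$, which is $o(1)$ for a suitable power $\tau$. So some choice of $w$ and $t$ has no such pair at any point of the net. Theorem \ref{T:slow}(3) gives the separation $\delta\eta$ at all $k$ with $d(k)\ge\delta_1$. \qed

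\section{The Fourth Approximation}

\subsection{Operator $H^{(4)}$}
In this section we measure lengths in units of $L$ and write $H=(H^{(3)}-E)/\eta$. Thus $H$ has period one. Let $N$ be a power of $2$ of size $L^{C'}$, with $C'$ chosen last. We write $a\prec b$ if $a\le L^Cb$ with $C$ independent of $C'$, and we use $O_\prec$ in the same sense. Only a fixed finite number of derivatives and weights will be needed.

Put $\epsilon=10^{-3}$. Let $\beta$ be a smooth $1$-periodic function which is everywhere within $\epsilon$ of $\dist(y,\Z)$, and equal to it when $\dist(y,\Z/2)\ge\epsilon$. Put
\[
U(x)=\tfrac1{10}\bigl(\beta(x_1/N_1)+\beta(x_2/N_2)\bigr),\qquad N_1=N^2,\quad N_2=N^3,
\]
and define $H^{(4)}$ by $(H^{(4)}-E)/\eta=H+U$. Its lattice of periods is $\Gamma=N_1\Z\times N_2\Z$.

\begin{theorem}\label{T:thin}
For a suitable $C'$, the set $\sigma(H+U)\cap[5/2,7/2]$ has measure $o(1)$.
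\end{theorem}

Let $\Omega$ be the set where $\dist(x_i/N_i,\Z/2)>\epsilon$ for $i=1,2$. Define $\Omega'$ in the same way with $4\epsilon$. On each component of $\Omega$ the function $U$ is affine, with gradient $F=(\pm1/N_1,\pm1/N_2)/10$.

\subsection{Reduction to one band}
Let $\lambda(k)$ be a band function of $H$ which takes a value in $[2,4]$. There are $\prec1$ of them. By Theorems \ref{T:slow} and \ref{T:simple}, $\lambda$ has oscillation $o(1)$ and is at distance at least $L^{-C}$ from the other eigenvalues. We use the Floquet transform $\hat f(k)=\sum_ne^{ik\cdot n}f(\cdot-n)$. On $e^{-ik\cdot x}\hat f(k)$, multiplication by $x$ acts as $i\nabla_k$. Derivatives in $k$ are understood in this representation.

\begin{lemma}\label{L:frame}
There is a unit eigenvector $e(k)$ for $\lambda(k)$ which is smooth and periodic in $k$. The $k$-derivatives of $\lambda$, of $e$, and of the reduced resolvent of $H(k)$ at $\lambda(k)$ are $\prec1$.
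\end{lemma}

The proof is in Appendix \ref{A:3}. Let $w^0$ be the function with Floquet transform $e$, and put $J_0g=\sum_ng(n)w^0(\cdot-n)$. This is an isometry onto the subspace of the band. For a function $b(k)=\sum a(j)e^{-ik\cdot j}$, let $\mathrm{Op}(b)$ be convolution with $a$ on $\Z^2$. All operators below act on $\Gamma$-quasiperiodic sequences and functions, with $\ell_2$ and $L_2$ norms over one cell of $\Gamma$.

\begin{lemma}\label{L:J}
There are an operator $J=J_0+O_\prec(N^{-2})$ and a matrix $\fh$, both invariant under $\Gamma$, such that
\begin{equation}\label{inter}
(H+U)J=J\fh+O_\prec(N^{-30}),\qquad\fh=U+\mathrm{Op}(\lambda)+O_\prec(N^{-2}).
\end{equation}
The entries are $\fh_{n+j,n}=U(n)\delta_{j0}+a_n(j)$, where $|a_n(j)|\prec(1+|j|)^{-p}$ for any fixed $p$. On each component of $\Omega$ the sequence $a_n$ does not depend on $n$, and its symbol $b$ satisfies
\[
b=\lambda+O_\prec(N^{-2}),\qquad\im b=O_\prec(N^{-4}),
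\]
together with derivatives.
\end{lemma}

\begin{proof}
Put $h=N^{-2}$. Call a family $f_y\in L_2(\R^2)$, $y\in\R^2$, \emph{regular} if it is $\Gamma$-periodic in $y$, locally constant on $\Omega$, and $\|(1+|x|)^p\partial_y^\alpha f_y\|\prec h^{|\alpha|}$. Regular families of sequences are defined in the same way. We look for $w_y=\sum_{\nu<15}h^\nu w_y^\nu$ and $a_y=\sum_{\nu<15}h^\nu a_y^\nu$, with regular coefficients, such that
\begin{equation}\label{wann}
\bigl(H+U(y+x)-U(y)\bigr)w_y(x)=\sum_ja_y(j)\,w_{y+j}(x-j)+O_\prec(h^{15})
\end{equation}
in the weighted norms.

We start with the function $w^0$ and with the Fourier coefficients $a^0$ of $\lambda$. Expand $U(y+x)$ and $w_{y+j}$ by Taylor's formula at $y$. After the Floquet transform, the terms of order $h^\nu$ give
\[
(H(k)-\lambda(k))\hat w_y^\nu-\hat a_y^\nu e+\hat f_y^\nu=0.
\]
Here $\hat a^\nu_y$ is the symbol of $a^\nu_y$. The family $f^\nu$ is built from earlier coefficients and from $h^{-|\alpha|}\partial^\alpha U(y)$ with $|\alpha|\ge1$, so it is regular. Put $\hat a^\nu=\la e,\hat f^\nu\ra$, and let $-\hat w^\nu$ be the reduced resolvent applied to $\hat f^\nu$. These are regular by Lemma \ref{L:frame}. The Taylor remainders are $O_\prec(h^{15})$. Moreover, $\hat a^1=h^{-1}\nabla U\cdot\la e,i\nabla_ke\ra$ is real.

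Put $Jg=\sum_ng(n)w_n(\cdot-n)$. Then \eqref{inter} follows from \eqref{wann} and Schur's test.
\end{proof}

\subsection{Localization}
Fix a component of $\Omega$. For a function of $k$, angular brackets will denote its mean. Solve
\[
F\cdot\nabla S=b-\la b\ra
\]
by Fourier series, keeping only the harmonics $p$ with $|p|\le N^{1/2}$. The omitted part of $b$ is smaller than any fixed power of $1/N$. If $p_1\ne0$, then $|F\cdot p|\ge1/(20N_1)$. If $p_1=0\ne p_2$, then $|F\cdot p|\ge1/(10N_2)$. Hence $S=S_1(k)+S_2(k^{(2)})$, where $S_1$ contains the harmonics with $p_1\ne0$, and $S_i\prec N_i$ together with derivatives. Also $\im S\prec N^{-1}$ together with derivatives.

The oscillation of $b$ is $o(1)$, and $F_2\partial_2S_1\prec N^{-1}$. So the equation gives $\partial_1S_1=o(N_1)$ and $\partial_2S_2=o(N_2)$. Therefore
\[
\partial_iS=o(N_i),\qquad i=1,2.
\]
Integration by parts in $k^{(i)}$ shows that the Fourier coefficients of $e^{\pm iS}$ are concentrated in the rectangle $|j_i|\le\epsilon N_i$, with tails smaller than any fixed power of $1/N$. Their $\ell_1$ norms are $\prec N^3$.

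Let $g_n$ be the sequence with symbol $e^{-ik\cdot n+iS}$. It solves $(F\cdot x+\mathrm{Op}(b))g_n=(F\cdot n+\la b\ra)g_n$ up to the truncation error. So if $n$ is in our component and $\dist(n_i/N_i,\Z/2)\ge3\epsilon$ for $i=1,2$, then
\begin{equation}\label{stark}
\|(\fh-z_n)g_n\|_{\ell_1}\prec N^{-30},\qquad z_n=U(n)+\la b\ra.
\end{equation}
By periodicity there are at most $N^5$ numbers $z_n$ for each band. Call a real $z$ \emph{exceptional} if it is within $N^{-6}$ of one of them. The exceptional set has measure $\prec N^{-1}$.

\begin{lemma}\label{L:small}
Let $z$ be real and not exceptional. Let $f$ be a $\Gamma$-quasiperiodic sequence with $\|f\|\le2$ and $\|(\fh^*-z)f\|\prec N^{-30}$. Then there are a vertical strip of width $N_1/10$ and a horizontal strip of width $N_2/10$ such that, on these strips and their translates by $\Gamma$, the norm of $f$ is $\prec N^{-15}$.
\end{lemma}

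\begin{proof}
Pair \eqref{stark} with $f$ over $\Z^2$. This gives $|\la g_n,f\ra|\prec N^6N^3N^{-30}$. For $n'\in\Omega'$, the sequence $\delta_{n'}$ is a combination of the $g_n$ whose coefficients are Fourier coefficients of $e^{-iS}$. Apart from the tails, only indices $n$ covered by \eqref{stark} occur. So $|f(n')|\prec N^{-18}$, and the norm of $f$ on $\Omega'$ is $\prec N^{-15}$.

Next let $u=U+\la\lambda\ra-z$. By \eqref{inter}, $\fh^*-z=u+o(1)$ in norm. Take smooth functions $\chi_1,\dots,\chi_{16}$ of $u$, with values in $[0,1]$, which vanish for $|u|\le\epsilon/2$. We require that $\chi_1=1$ for $|u|\ge\epsilon$, and that $\chi_{j+1}=1$ in a neighborhood of the support of $\chi_j$. Then
\[
\|\chi_jf\|\lesssim\|(\fh^*-z)\chi_jf\|\prec N^{-2}\|\chi_{j+1}f\|+N^{-30}.
\]
So the norm of $f$ on $\{|u|\ge\epsilon\}$ is $\prec N^{-30}$.

Consider the remaining points, which lie outside $\Omega'$ and satisfy $|u|<\epsilon$. Put $y_i=x_i/N_i$. One of the $y_i$ is within $4\epsilon$ of $\Z/2$. The distance from the other one to $\Z$ is then within $16\epsilon$ of one of two fixed numbers. Thus each $y_i$ lies in a fixed union of six arcs of $\R/\Z$, each of length at most $32\epsilon$. The complement of this union contains an arc of length $1/10$.
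\end{proof}

\subsection{Proof of Theorem \ref{T:thin}}
Let $z\in\sigma(H+U)\cap[5/2,7/2]$ be non-exceptional, and let $\psi$ be a normalized $\Gamma$-quasiperiodic eigenfunction with eigenvalue $z$. Since $\|(H-z)\psi\|\le0.11$, the bands which meet $[2,4]$ carry at least half of its mass. For one of these bands $f=J^*\psi$ satisfies $\|f\|\ge L^{-C}$. By \eqref{inter}, Lemma \ref{L:small} applies to $f$.

Cut the plane along the middle lines of the strips. Restrict $f$ to one of the resulting rectangles, and extend it $\Gamma$-\emph{periodically}. The entries of $\fh$ decay rapidly and $f$ is small on the strips, so the new sequence $f'$ satisfies
\[
\|(\fh^*-z)f'\|\prec N^{-15}\|f'\|.
\]
On periodic sequences $\fh-z$ is a finite square matrix, and it has the same singular values as its adjoint. So there is a periodic $g$ with $\|g\|=1$ and $\|(\fh-z)g\|\prec N^{-15}$. Then $Jg$ is periodic, $\|Jg\|\ge1/2$, and $\|(H+U-z)Jg\|\prec N^{-15}$.

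Thus $z$ is within $O_\prec(N^{-15})$ of an eigenvalue of $H+U$ with periodic boundary conditions on the cell of $\Gamma$. By Weyl's bound there are $\prec N^5$ such eigenvalues below $4$. So the set in the theorem has measure $\prec N^{-1}+N^{-10}$, which is $o(1)$ if $C'$ is large. \qed

\section{Failure of the Bethe--Sommerfeld Property}

\begin{theorem}\label{T:dense}
Let $l\ge1$ and $\varepsilon>0$, and let $\mathcal U\subset\cX$ be open and non-empty. For every sufficiently large $E_0$ there is a periodic $V\in\mathcal U$ such that $(E_0,E_0+\varepsilon)\not\subset\sigma\bigl((-\Delta)^l+V\bigr)$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal U$ is a ball for one norm $\|\cdot\|_A$. Choose a large even $m$, depending only on $A$ and $l$, and take $H^{(1)}$ and $E$ from Theorem \ref{T:flat}. For large $L$ construct $H^{(4)}$. By Theorem \ref{T:thin}, its spectrum misses a point of $[E+5\eta/2,E+7\eta/2]$, and this interval lies in $(E_0,E_0+\varepsilon)$.

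The difference $H^{(4)}-H^{(1)}$ has period $LN^3\le L^C$. It is the sum of two terms. The first is a trigonometric polynomial with frequencies at most $L^C$ and size $O(L^4\eta^{1/2})$. The second is $\eta U(x/L)$, all of whose derivatives are $O(\eta)$. Hence
\[
\|H^{(4)}-H^{(1)}\|_A\lesssim L^{C(A+1)}\eta^{1/2}=L^{C(A+1)-m/200}.
\]
Since $C$ does not depend on $m$, we can take $m>200\,C(A+1)$. The right-hand side then tends to zero as $L\to\infty$, so the potential of $H^{(4)}$ lies in $\mathcal U$ for large $L$.
\end{proof}

\begin{theorem}\label{T:main}
Let $l\ge1$, and let $E_n\to\infty$ be any sequence. For all $V$ in a dense $G_\delta$ subset of $\cX$, the operator $H=(-\Delta)^l+V$ satisfies
\[
\liminf_{n\to\infty}\ \dist\bigl(E_n,\R\setminus\sigma(H)\bigr)=0.
\]
In particular, its spectrum has infinitely many gaps and contains no semiaxis.
\end{theorem}

\begin{proof}
Let $\mathcal G_j$ be the set of $V$ for which $(E_n,E_n+1/j)\not\subset\sigma(H)$ for some $n\ge j$. It is open, because $\|V\|_\infty\le\|V\|_0$. It is dense by Theorem \ref{T:dense}. By Baire's theorem, $\bigcap_j\mathcal G_j$ is a dense $G_\delta$ set. For $V$ in this set both the spectrum and its complement are unbounded above, so there are infinitely many gaps.
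\end{proof}

\appendix
\section{Appendices}

\subsection{Proof of Lemma \ref{L:W}}\label{A:1}
We use the following inequality \cite{T}. Let $A_j$ be $d_1\times d_2$ matrices and let $\omega_j$ be independent standard Gaussian variables. Then
\begin{equation}\label{tropp}
\begin{gathered}
\mathbb P\Bigl(\Bigl\|\sum\omega_jA_j\Bigr\|\ge t\Bigr)\le(d_1+d_2)e^{-t^2/2v},\\
v=\max\Bigl(\Bigl\|\sum A_jA_j^*\Bigr\|,\Bigl\|\sum A_j^*A_j\Bigr\|\Bigr).
\end{gathered}
\end{equation}

First let $k=0$. Let $P'$ be the projection onto the $\phi_q$ with $|q-k_0|\le r/2$. Its rank is $n\asymp r^2L^2$. Let $\Pi$ be the projection onto the part of the range of $Q$ where $|\tilde H-E|\le r^5$. The eigenvalues are Lipschitz in $q$, and $1/L+\mu L^4=o(r^5)$. So by Theorem \ref{T:flat}(d) the rank of $\Pi$ is at most $p\asymp r^{5/2}L^2$. Normalized $L_1$-Bloch eigenfunctions with energy near $E$ are uniformly bounded. Hence the kernels with respect to the mean over the cell satisfy $P'(x,x)\lesssim n$ and $\Pi(x,x)\lesssim p$.

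Let $\mathcal B$ be the set of $b\in\Lambda_L$ with $|b|\le b_0$ which are not within $2R$ of any $\pm k_i\pm k_j+\Lambda$. Let $w_j$ be the orthonormal sines and cosines with these frequencies. Put $W_0=\sum\omega_jw_j$ and $B=P'W_0\Pi$. Write $\alpha=\sum\alpha_q$ in the range of $\Pi$ as a sum over $L_1$-fibers. Then
\[
\mathbb E\|B\alpha\|^2=\sum_q\ \sum_{|q'-k_0|\le r/2}\ \sum_{b\in\mathcal B,\ b\equiv q'-q}|\la\phi_{q'},e^{ib\cdot x}\alpha_q\ra|^2,
\]
where the congruence is modulo $\Lambda$. If $\alpha_q\ne0$, then $q$ is not within $3R$ of any $k_0\pm k_i\pm k_j$. So no $b\equiv q'-q$ is forbidden. Without the restriction $|b|\le b_0$, the inner sum would equal $\|\bar\phi_{q'}\alpha_q\|^2$. A product of two non-zero real analytic functions is non-zero. By compactness, the inner sum is therefore $\gtrsim\|\alpha_q\|^2$ for a large fixed $b_0$. Thus $\mathbb EB^*B\gtrsim n\Pi$.

Completing the $w_j$ to an orthonormal basis, we see that every non-negative finite rank operator $X$ with continuous kernel satisfies
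\begin{equation}\label{diag}
\sum_jw_jXw_j\le\sup_xX(x,x).
\end{equation}
Let $B'$ be an independent copy of $B$. The matrices $B^\pm=(B\pm B')/\sqrt2$ are again independent copies, and $B^*B-B'^*B'=(B^+)^*B^-+(B^-)^*B^+$. By Jensen's inequality,
\[
\mathbb E\|B^*B-\mathbb EB^*B\|\le2\,\mathbb E\|B^*B'\|.
\]
Condition on $B'$ and apply \eqref{tropp} to $B^*B'=\sum\omega_j\Pi w_jB'$. By \eqref{diag},
\[
v\lesssim\sup_x(B'B'^*)(x,x)+p\|B'\|^2.
\]
By \eqref{tropp} and \eqref{diag}, $\mathbb E\|B'\|^2\lesssim n\log L$. Next, $(B'B'^*)(x,x)=\|B'^*P'(\cdot,x)\|^2$ is the squared norm of a Gaussian vector, and its mean is $\lesssim pn$ by \eqref{diag}. The Gaussian tail bound on an $L^{-C}$-net in $x$ shows that its supremum has mean $\lesssim pn\log L$. Altogether,
\[
\mathbb E\|B^*B-\mathbb EB^*B\|\lesssim\sqrt{pn}\,\log L=o(n).
\]
Also $\|W_0\|_\infty\lesssim L\sqrt{\log L}$ with probability $1-o(1)$. So for some realization, $W=\sqrt\eta\,W_0/\|W_0\|_\infty$ satisfies
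\[
\|P'W\alpha\|\gtrsim r(\log L)^{-1/2}\sqrt\eta\,\|\alpha\|\quad\text{on the range of }\Pi.
\]

For a general $k$ we may assume that $|k|\lesssim1/L$. Let $\alpha$ be a unit vector as in the lemma, and put $\alpha_0=e^{-ik\cdot x}\alpha\in\cH_0$. Then $\|(\tilde H-E)\alpha_0\|\le2r^8$. Also $\|P\alpha_0\|\lesssim r^8$. Indeed, $\phi_q$ depends smoothly on $q$, and $h_i\gtrsim1$ near the boundaries of the discs. Hence $\|\alpha_0-\Pi\alpha_0\|\lesssim r^3$. Finally, $\|P_\flat W\alpha\|\ge\|P'W\alpha_0\|-O(\sqrt\eta/L)$. This gives \eqref{obs}. \qed

\subsection{Proof of Lemma \ref{L:prob}}\label{A:2}
Put $f(x)=(1+x^2)^{-1}$ and
\[
M(t)=f\bigl((H_t(k)-E)/\eta\bigr)=\eta\im(H_t(k)-E-i\eta)^{-1}.
\]
This operator is positive and compact. By Theorem \ref{T:slow}(2), its first and second derivatives in $t$ have norm at most $L^C$. Let $\Sigma_j(t)$ be the sum of its $j$ largest eigenvalues. This is the maximum of $\Tr\Theta M(t)$ over $0\le\Theta\le I$ with $\Tr\Theta=j$. Only $j\lesssim L^2$ will occur. If $C_3$ is large, all the functions $\Tr\Theta M(t)+L^{C_3}|t|^2$ are convex. Put $\Phi_j=\Sigma_j+L^{C_3}|t|^2$.

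Let $t\in\mathcal E$, and let $\mathcal V$ be the span of the $u_a$. Let $\Theta_0$, of rank $j-1$, be the spectral projection of $M(t)$ above the largest of its eigenvalues on $\mathcal V$. For every non-negative $\varrho$ on $\mathcal V$ with trace one, use $\Theta=\Theta_0+\varrho$ as a trial operator. Convexity gives
\begin{equation}\label{sub}
\Phi_j(t')\ge\Phi_j(t)+\pi_\varrho\cdot(t'-t)-O(\delta),\qquad\pi_\varrho=\pi_0+\Tr\varrho\nabla M(t),
\end{equation}
where $\pi_0$ does not depend on $\varrho$, and $|\pi_\varrho|\le L^C$.

The entry $\la u_a,(\partial_pM)u_b\ra$ is $\eta^{-1}\la u_a,X_pu_b\ra$ times a divided difference of $f$. All these differences equal one number, of modulus $\gtrsim1$, up to $O(\delta)$. We may assume that $\delta\le\sigma L^{-C}$, since otherwise the bound is trivial. Then the traceless part of $\nabla M|_{\mathcal V}$ has $\nu$ singular values $\gtrsim\sigma$. By the Cauchy--Binet formula there are $\nu$ coordinates such that the projection of $\{\pi_\varrho\}$ to them contains a ball of radius $c=\sigma^3L^{-C}$.

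There are at most $L^C$ choices of $j$ and of the coordinates. Fix one choice, and fix the values of the other coordinates. Suppose that for two points $t,t'$ of this slice the centers of the balls are within $c/2$ of each other. Use \eqref{sub} at $t'$ with the center $\pi'$ of its ball, and at $t$ with $\pi'+\frac c2(t'-t)/|t'-t|$. Adding the two inequalities gives $c|t-t'|\lesssim\delta$. So the slice is covered by $(L^C/c)^\nu$ balls of radius $O(\delta/c)$. Fubini's theorem gives $|\mathcal E|\le L^Cc^{-6}\delta^\nu$, which is the assertion. \qed

\subsection{Proof of Lemma \ref{L:frame}}\label{A:3}
By Theorem \ref{T:slow}(2), the operator $\mathcal R(k)=(H(k)-i)^{-1}$ is analytic and bounded by $L^C$ in a strip of width $L^{-C}$. By Cauchy's inequalities its derivatives are $\prec1$. Fix a real $k$, and take a circle of radius $L^{-C}$ about $\lambda(k)$ which is at distance $\ge L^{-C}$ from the spectrum. On it,
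\[
(H(k')-z)^{-1}=\mathcal R(k')\bigl(I-(z-i)\mathcal R(k')\bigr)^{-1}
\]
is analytic and bounded by $L^C$ for complex $|k'-k|\le L^{-C}$. Contour integration gives the bounds for $\lambda$, for the spectral projection $\Pi(k)$, and for the reduced resolvent.

Transport a unit eigenvector along the line $k^{(2)}=0$ by the equation $\partial_1e=[\partial_1\Pi,\Pi]e$, and remove the holonomy by a linear phase. Then transport it in the same way in the variable $k^{(2)}$. The transport is unitary, so Duhamel's formula gives the bound $\prec1$ for the derivatives.

The second holonomy is $e^{i\varphi(k^{(1)})}$. Up to sign, the increment of $\varphi$ over a period is the integral over the torus of the curvature $i\Tr\Pi[\partial_1\Pi,\partial_2\Pi]$. The potential is real, so the curvature is odd in $k$ and this integral is zero. Thus $\varphi$ is periodic. Multiplying by $e^{-i\varphi(k^{(1)})k^{(2)}/2\pi}$, we obtain $e(k)$. \qed

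\end{document}
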